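\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[total={6.5in,8.5in}]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Unconditional Bases in High Dimensions]{Orthogonal Wavelet Systems as Unconditional Bases in Sobolev Spaces: the Sharp Dependence on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how good an orthonormal system can be as a common unconditional basis of $L^p(\RR^d)$ and the Sobolev space $L^s_p(\RR^d)$ when $d$ is large. The least possible product of the two unconditional constants is $d^{|s|\theta_p+o(1)}$, where $\theta_p=\frac1\pi\arcsin|1-\frac2p|$. The lower bound needs no regularity, decay or wavelet structure. The upper bound is given by smooth orthonormal wavelets whose constant in $L^p$ does not depend on $d$. For tensor products of spline wavelets that constant grows exponentially.
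\end{abstract}
\maketitle

\section{Introduction}
The Haar system is an unconditional basis of $L^p(\RR^d)$ for $1<p<\infty$. If the cubes are halved one coordinate at a time, then by Burkholder's inequality \cite{Bu} its unconditional constant is even independent of $d$. In Sobolev spaces it does much less well. By work of Triebel \cite{Tr}, Seeger and Ullrich \cite{SU} (for $n=0$) and Srivastava \cite{Sr} (for all $n$), orthonormal spline wavelets of degree $n$ form an unconditional basis of $L^s_p(\RR)$ precisely when
\[\max\{-1/p',-1/2\}-n<s<\min\{1/p,1/2\}+n.\]
This restriction comes from the chosen system, and it disappears for the smooth wavelets of Lemari\'e and Meyer \cite{LM}. Here we ask whether there is an obstruction that no choice of system removes. We show that there is one, which grows with the dimension, and we find its exponent.

We use the norm $\|f\|_{L^s_p}=\|(1-\Delta)^{s/2}f\|_p$. For $s=1$ it is equivalent to $\|f\|_p+\|\nabla f\|_p$, uniformly in $d$, by \cite{St83}. Let $\W=\{\psi_i\}$ be a Riesz basis of $L^2(\RR^d)$ with dual basis $\{\psi_i^*\}$. For a bounded sequence $a$ and $X=L^s_p(\RR^d)$ we put
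\[T_af=\sum_i a_i\langle f,\psi_i^*\rangle\psi_i,\qquad
\K(\W,X)=\sup\{\|T_af\|_X:\ \|a\|_\infty\le1,\ f\in\mathcal S,\ \|f\|_X\le1\}.\]
If $\W$ is an unconditional basis of $X$, this is its unconditional constant. It is comparable to the largest norm of a coordinate projection, the quantity studied in \cite{SU,Sr}. For an orthonormal basis, $\K(\W,L^2)=1$. By an \emph{orthonormal wavelet basis} we mean an orthonormal basis of the form
\[\{M^{jd/2}\psi^\iota(M^jx-k):\ j\in\ZZ,\ k\in\ZZ^d,\ \iota\in I\},\]
where $M\ge2$ is an integer and $I$ is finite.

For fixed $d$, unconditional wavelet bases of $L^s_p(\RR^d)$ are well understood; see \cite{Me}, and \cite{SUV} for full tensor products. The dependence on $d$ has been studied in the Hilbert space case. Full tensor products of orthonormal wavelets have dimension-free constants in $L^1_2$ (see for instance \cite{BD}), polynomial bounds for multilevel preconditioners are proved in \cite{JPX}, and approximation numbers are treated in \cite{KSU}. For $p\ne2$ tensor products lose an exponential factor (Remark \ref{rem tensor}). We know of no earlier lower bound that grows with $d$ and applies to all bases, and of no smooth wavelets with dimension-free constants in $L^p$.

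Throughout, we write
\[\theta_p=\frac1\pi\arcsin\Big|1-\frac2p\Big|\in[0,\tfrac12).\]

\begin{thm}\label{thm main}
Let $1<p<\infty$ and $s\in\RR$. As $d\to\infty$,
\[\inf_{\W}\ \K(\W,L^p(\RR^d))\,\K(\W,L^s_p(\RR^d))=d^{\,|s|\theta_p+o(1)},\]
where $\W$ runs over all orthonormal bases of $L^2(\RR^d)$. The same holds if $\W$ runs over orthonormal wavelet bases only.
\end{thm}

For example, for the pair $L^4$, $W^{1,4}$ the answer is $d^{1/6+o(1)}$. Both halves of the theorem hold in a more precise form.

\begin{thm}\label{thm lower}
Let $1<p,q<\infty$, $p\ne2$ and $s\ne0$. Let $\W$ be any Riesz basis of $L^2(\RR^d)$, and put $K_2=\K(\W,L^2)$ and $K=K_2\,\K(\W,L^p)$. If $K<\infty$, then
\[\K(\W,L^q)\,\K(\W,L^s_q)\ \ge\ c(p,s)\Big(\frac{d}{\log 2K}\Big)^{|s|\theta_p}(\log 2K_2)^{-|s|/2},\]
where $c(p,s)>0$.
\end{thm}

Taking $q=2$, we see that bases with dimension-free constants in $L^2$ and $L^1_2$ must have exponentially large constants in every $L^p$ with $p\ne2$.

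\begin{thm}\label{thm upper}
Let $0<\tau\le1/2$ and $\eps>0$. For each $d$ there is an orthonormal wavelet basis $\W_d$ of $L^2(\RR^d)$, generated by Schwartz functions with compact spectrum away from the origin, such that
\[\K(\W_d,L^s_p)\le C(p,s,\tau,\eps)\,d^{\,|s|(\tau+\eps)}\]
for all $s\in\RR$ and all $1<p<\infty$ with $\theta_p<\tau$. In particular, the constants in these spaces $L^p$ are independent of $d$.
\end{thm}

Theorem \ref{thm main} follows. For the upper bound, take $\tau$ close to $\theta_p$ and $\eps$ small. The lower bound is trivial if $p=2$ or $s=0$. In the other cases, either the product exceeds $d^{|s|}$, or $\log 2K=O(\log d)$ and Theorem \ref{thm lower} applies with $q=p$.

\begin{rem}\label{rem tensor}
Let $P$ be the orthogonal projection onto the cardinal splines of degree $n\ge1$ on $\RR$. For a tensor product of spline wavelets, $P^{\otimes d}$ is a coordinate projection, so the constant in $L^p$ is at least $\|P\|_{p\to p}^d$. This grows exponentially if $p\ne2$. Indeed, suppose that $p>2$ and $\|P\|_{p\to p}=\|P\|_{p'\to p'}=1$. For a B-spline $f$, the case of equality in H\"older's inequality gives $P(f^{p-1})=f^{p-1}$. But $f^{p-1}$ is not a spline of degree $n$.
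\end{rem}

The angle $\pi\theta_p$ is known as the optimal angle of the holomorphic functional calculus for the Ornstein--Uhlenbeck operator \cite{GMMST} and for symmetric contraction semigroups \cite{CD}. It enters our lower bound as follows. We average a coordinate projection to obtain a Fourier multiplier, which is close to $1$ at low frequencies and exponentially small in $d$ at high frequencies. Testing on complex Gaussians, a familiar device in complex hypercontractivity \cite{Ep}, turns it into a bounded holomorphic function in a sector of half-angle $\pi\theta_p$. Such a function cannot fall quickly.

For the upper bound we use the fastest cutoff that this sector allows. We store the low frequencies of a function, through random samples, as coefficients of smoothed Voronoi cells of a dense lattice packing. A rotation, in the spirit of the folding in \cite{LM}, makes this map unitary. A bounded number of such rotations produces a multiresolution analysis. The lattice is obtained by Rogers's greedy argument \cite{Ro}; tiles with small surface area also appear in \cite{KORW,NR}. The sampling lemma follows Schechtman's empirical method \cite{Sch}, and the passage from one scale to all scales is related to theorems of Carbery \cite{Ca} and Seeger \cite{Se}.

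Our wavelets are complex valued, are not splines, and have $d^{O(d)}$ generators. We do not determine the factor $d^{o(1)}$.

\subsection*{Notation} We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and $m(D)$ for the Fourier multiplier with symbol $m$. The ball $\{|\xi|\le\rho\}$ is $B(\rho)$; its volume is at most $(2\pi e\rho^2/d)^{d/2}$. The space of $L^2$ functions with spectrum in $B(\rho)$ is $\PW(\rho)$, the orthogonal projection onto it is $\Pi_\rho$, and $\Pi_\rho^\perp=1-\Pi_\rho$. Constants $C,c$ and those implicit in $\lesssim$ never depend on $d$.

\subsection*{Plan of the paper} Section \ref{sec back} recalls some dimension-free inequalities. Sections \ref{sec prelim} and \ref{sec lower} prove Theorem \ref{thm lower}. Section \ref{sec adm} introduces a class of operators, and Section \ref{sec iso} constructs two isometries in it. The wavelets are defined in Section \ref{sec def}, and Theorem \ref{thm upper} is proved in Section \ref{sec upper}.

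\section{Some Background on Dimension-Free Estimates}\label{sec back}
Let $1<q<\infty$ and $\pi\theta_q<\omega\le\pi/2$. The theorem of Carbonaro and Dragi\v cevi\'c \cite[Theorem 1]{CD}, applied to the heat semigroup, gives
\begin{equation}\label{eq CD}
\|F(-\Delta)\|_{q\to q}\le C(q,\omega)\sup_{|\arg\lambda|<\omega}|F(\lambda)|
\end{equation}
for all bounded holomorphic functions $F$ on this sector. In particular, $\|\langle D\rangle^{it}\|_{q\to q}\lesssim e^{|t|}$ for real $t$.

For $M\ge2$ and $k\ge1$ put $H_j=\exp(M^{-2j}\Delta)$ and $B_j=H_{j+k}-H_{j-k}$. As functions of $\lambda$, the sums $\sum_j\pm B_j$ are bounded by $2k/\cos(\arg\lambda)$. Hence \eqref{eq CD}, Khinchine's inequality and duality give
\begin{equation}\label{eq LP}
\Big\|\Big(\sum_j|B_jf|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q,\qquad
\Big\|\sum_jB_jh_j\Big\|_q\lesssim\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_q,
\end{equation}
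with constants depending only on $q$ and $k$. We also use Stein's maximal theorem \cite[Chapter III]{St70},
\begin{equation}\label{eq max}
\big\|\sup_{t>0}e^{t\Delta}|f|\big\|_q\le C(q)\|f\|_q.
\end{equation}

Finally, if $N$ is an integer and $0<s<2N$, then
\begin{equation}\label{eq jackson}
\|(1-e^{t\Delta})^N\|_{L^s_q\to L^q}\le C(s,N)\,t^{s/2}.
\end{equation}
To see this, let $a=s/(2N)$ and $\varphi(u)=u^{a-1}e^{-u}1_{u>0}$. Then
\[(1-e^{t\Delta})\langle D\rangle^{-2a}=\Gamma(a)^{-1}\int_0^\infty(\varphi(u)-\varphi(u-t))e^{u\Delta}\,du.\]
Since $\varphi$ decreases on $(0,\infty)$, we have $\int|\varphi(u)-\varphi(u-t)|\,du\le2t^a/a$. Taking the $N$-th power gives \eqref{eq jackson}.

\section{A Few Preliminary Estimates}\label{sec prelim}
For $\operatorname{Re}\zeta>0$ let $\nu_\zeta(\xi)=(d/\pi\zeta)^{d/2}e^{-d|\xi|^2/\zeta}$. For $\zeta>0$ this is a probability density.

\begin{lem}\label{lem gauss}
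Let $1<p<\infty$ and $m\in L^\infty(\RR^d)$. The holomorphic function $G(\zeta)=\int m\,\nu_\zeta$ satisfies $|G(\zeta)|\le\|m(D)\|_{p\to p}$ for $|\arg\zeta|\le\pi\theta_p$.
\end{lem}
\begin{proof}
Let $g_\alpha(x)=e^{-\alpha|x|^2}$. For $t>0$ and $y\in\RR$ take $\alpha=t(1/p+iy)$ and $\beta=t(1/p'-iy)$. Then
\[\int g_\alpha g_\beta=\int e^{-t|x|^2}dx=\|g_\alpha\|_p\|g_\beta\|_{p'}.\]
By Parseval's formula, $\int(m(D)g_\alpha)g_\beta=G(\zeta)\int g_\alpha g_\beta$, where $d/\zeta=1/(4\alpha)+1/(4\beta)$. H\"older's inequality therefore gives the bound at
\[\zeta=4dt\Big(\frac1{pp'}+y^2+iy\Big(1-\frac2p\Big)\Big).\]
These points fill the sector whose half-angle has tangent $\frac12\sqrt{pp'}\,|1-2/p|$. Since $(1-2/p)^2+4/(pp')=1$, that half-angle is $\pi\theta_p$.
\end{proof}

Fix a smooth $\chi_0$ supported in the unit cube, with $\|\chi_0\|_2=1$ and $\|\chi_0\|_\infty\le\sqrt2$. Our test functions are
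\[f_\xi(x)=e^{ix\cdot\xi}\chi(x),\qquad\chi=\lambda^{-d/2}\chi_0(\cdot/\lambda).\]
For every $\lambda>0$, $1<q<\infty$ and $1<r<2$ we have
\begin{equation}\label{eq chi}
\|\chi\|_2=1,\qquad\|\chi\|_q\|\chi\|_{q'}\le2,\qquad\|\chi\|_r\|\chi\|_\infty^{2/r-1}\le2.
\end{equation}
As $\lambda\to\infty$, the function $\langle\xi\rangle^{-s}\langle\xi+D/\lambda\rangle^s\chi_0$ tends to $\chi_0$ in $\mathcal S$, uniformly in $\xi$. Given $d,q,s$, we can thus fix $\lambda$ so that
\begin{equation}\label{eq chi sob}
\|f_\xi\|_{L^s_q}\le2\langle\xi\rangle^s\|\chi\|_q\qquad(\xi\in\RR^d).
\end{equation}

The next lemma says that an operator bounded on two Lebesgue spaces cannot move a large set of frequencies into a small one.

\begin{lem}\label{lem compress}
Let $1<r<2$ and $K\ge1$, and let $T$ have norm at most $K$ on both $L^2$ and $L^r$. If $\nu$ is a probability density with $\nu\le\kappa/|B(\rho)|$, then
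\[\int\|\Pi_\rho Tf_\xi\|_2^2\,\nu(\xi)\,d\xi\le4K^4\kappa^{1-r/2}.\]
\end{lem}
\begin{proof}
Define $u,v\ge0$ by
\[u(x)^2=\int|\Pi_\rho Tf_\xi(x)|^2\nu(\xi)\,d\xi,\qquad v(x)^2=\int|Tf_\xi(x)|^2\nu(\xi)\,d\xi.\]
We must estimate $\|u\|_2^2$, which is finite. We have $\Pi_\rho Tf(x)=\langle f,h_x\rangle$ with $\|h_x\|_2^2\le K^2(2\pi)^{-d}|B(\rho)|$. Plancherel's theorem in $\xi$ gives $\|u\|_\infty\le\kappa^{1/2}K\|\chi\|_\infty$. By the Marcinkiewicz--Zygmund theorem, $T$ has the same norm on Hilbert space valued $L^r$ functions, so $\|v\|_r\le K\|\chi\|_r$. Since $\Pi_\rho$ is an orthogonal projection,
\[\|u\|_2^2\le\int uv\le\|u\|_2^{2/r'}\|u\|_\infty^{2/r-1}\|v\|_r\le2K^2\kappa^{1/r-1/2}\|u\|_2^{2/r'},\]
where we used \eqref{eq chi}. This proves the lemma.
\end{proof}

\section{Lower Bounds for Arbitrary Bases}\label{sec lower}
We now prove Theorem \ref{thm lower}. Passing to the dual basis replaces $(p,q,s)$ by $(p',q',-s)$, so we may assume that $s>0$. We may also assume that $K'=\K(\W,L^q)\K(\W,L^s_q)$ is finite.

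Let $\epsilon=(\epsilon_i)$ be independent random signs. For every bounded operator $S$ on $L^2$ we have, in the weak sense,
\begin{equation}\label{eq diag}
\EE\,T_{a\epsilon}ST_\epsilon=T_{a'},\qquad a'_i=a_i\langle S\psi_i,\psi_i^*\rangle.
\end{equation}
It suffices to check this on finite combinations of basis and dual basis vectors, where it is immediate.

Let $N$ be the least integer larger than $s/2$, and let $\rho\ge1$ be a number to be chosen. Define
\[S_0=(1-e^{\Delta/\rho^2})^N,\qquad A=\{i:|\langle S_0\psi_i,\psi_i^*\rangle|\le1/2\},\qquad Q=T_{1_A},\]
and
\[m(\xi)=\langle Qf_\xi,f_\xi\rangle,\qquad G(\zeta)=\int m\,\nu_\zeta.\]

\subsection*{The bound in the sector} Plancherel's theorem in $y$ shows that
\[\langle m(D)f,g\rangle=\int\big\langle Q(\chi f(\cdot+y)),\chi g(\cdot+y)\big\rangle\,dy.\]
By H\"older's inequality and \eqref{eq chi}, $\|m(D)\|_{p\to p}\le2K$. Lemma \ref{lem gauss} yields
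\begin{equation}\label{eq G1}
|G(\zeta)|\le2K\qquad(|\arg\zeta|\le\pi\theta_p).
\end{equation}

\subsection*{Low frequencies} By \eqref{eq diag}, $1-Q=\EE\,T_{a\epsilon}S_0T_\epsilon$ for a sequence with $\|a\|_\infty\le2$. Hence \eqref{eq jackson} gives $\|1-Q\|_{L^s_q\to L^q}\le C(s)K'\rho^{-s}$. By \eqref{eq chi} and \eqref{eq chi sob},
\[|1-m(\xi)|\le4C(s)K'\rho^{-s}\langle\xi\rangle^s.\]
The integral $\int\langle\xi\rangle^s\nu_1$ is bounded in terms of $s$ alone, because $\int e^{|\xi|^2/2}\nu_1=(1-\frac1{2d})^{-d/2}\le\sqrt2$. We can therefore choose $\rho=C'(s)K'^{1/s}$ so that
\begin{equation}\label{eq G2}
|G(1)|\ge1/2.
\end{equation}

\subsection*{High frequencies} Let $\rho'=\rho\sqrt{\log(4NK_2)}$. Then $\|\Pi_{\rho'}^\perp(1-S_0)\|_{2\to2}\le1/(4K_2)$. Moreover $\|\psi_i\|_2\|\psi_i^*\|_2\le K_2$. So the operator $S_1=\Pi_{\rho'}(1-S_0)\Pi_{\rho'}$ satisfies $|\langle S_1\psi_i,\psi_i^*\rangle|\ge1/4$ for $i\in A$. By \eqref{eq diag}, $Q=4\,\EE\,T_{a\epsilon}S_1T_\epsilon$ for a sequence with $\|a\|_\infty\le1$. Thus
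\[|m(\xi)|\le4\,\EE\,\|\Pi_{\rho'}T_\epsilon f_\xi\|_2\,\|\Pi_{\rho'}T_{a\epsilon}^*f_\xi\|_2.\]
Put $r=\min\{p,p'\}$ and $\zeta_0=2e^3\rho'^2$. For $\zeta\ge\zeta_0$ we have $\nu_\zeta\le e^{-d}/|B(\rho')|$. We apply Lemma \ref{lem compress} to $T_\epsilon$ if $p<2$, and to $T^*_{a\epsilon}$ if $p>2$, and bound the other factor by $K$. This gives
\begin{equation}\label{eq G3}
|G(\zeta)|\le8K^3e^{-(2-r)d/4}\qquad(\zeta\ge\zeta_0).
\end{equation}

\subsection*{Conclusion} Remove the ray $[\zeta_0,\infty)$ from the sector $|\arg\zeta|<\pi\theta_p$. In the resulting domain the harmonic measure of the ray is
\[\frac2\pi\operatorname{Re}\arcsin\big((\zeta/\zeta_0)^{1/(2\theta_p)}\big).\]
At $\zeta=1$ this is at least $\frac2\pi\zeta_0^{-1/(2\theta_p)}$. The two-constants theorem, together with \eqref{eq G1}, \eqref{eq G2} and \eqref{eq G3}, gives
\[\log(16K^3)\ge\frac{2-r}{2\pi}\,d\,\zeta_0^{-1/(2\theta_p)}.\]
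Hence $\rho'\gtrsim(d/\log2K)^{\theta_p}$. Since $\rho'\lesssim K'^{1/s}(\log2K_2)^{1/2}$, Theorem \ref{thm lower} follows.\qed

\section{Properties of Admissible Operators}\label{sec adm}
We turn to Theorem \ref{thm upper}. Fix an integer $\ell\ge2$ such that $\tau(\ell+10)/(\ell-1)\le\tau+\eps$. Let $M$ be the largest power of $2$ not exceeding $d^{\tau/(\ell-1)}$, and put
\[L=M^\ell,\qquad\rho_j=\sqrt d\,M^j\quad(j\in\ZZ).\]
We assume that $d$, and hence $M$, is large. Then
\begin{equation}\label{eq param}
M\le d\le M^C,\qquad L^{1/\tau}\gtrsim dM^2,\qquad M^{\ell+10}\le d^{\tau+\eps}.
\end{equation}
Constants may now depend on $\tau$ and $\ell$. Let $\delta f=M^{d/2}f(M\cdot)$. Let $\D_j$ be the space of $L^2$ functions that are constant on the cubes $M^{-j}(k+[0,1)^d)$, $k\in\ZZ^d$.

All operators below depend on $d$ and are bounded on $L^2(\RR^d)$. We call such a family $T$ \emph{admissible} if it has the following two properties.
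\begin{enumerate}[label=(\Alph*)]
\item For each $q$ with $\theta_q<\tau$, we have $\limsup_{d\to\infty}\|T\|_{q\to q}<\infty$.
\item For each $b>0$ there is $c>0$ such that $\limsup_{d\to\infty}\sup_w\|T\|_{L^2(w)\to L^2(w)}<\infty$. Here $w$ runs over all weights satisfying
\[0<w(x)\le(1+d^{-c}|x-y|)^{bd}\,w(y)\qquad(x,y\in\RR^d).\]
\end{enumerate}
Sums, products, adjoints and exponentials of admissible operators are admissible. So is $\delta^jT\delta^{-j}$ for fixed $j$.

\begin{lem}\label{lem adm}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $T$ is admissible and $\|T\|_{2\to2}\to0$, then $(1+T)^{-1}$ and $(1+T)^{-1/2}$ are admissible.
\item Suppose that $\|T\|_{2\to2}\lesssim1$, and that for each $n$ there is $C$ such that, on the set $|x-y|>d^C$, the operator $T$ has a kernel bounded by $|x-y|^{-nd}$. Then $T$ has property {\upshape(B)}.
\end{enumerate}
\end{lem}
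\begin{proof}
For (i), note that the condition $\theta_q<\tau$ is open. By the Riesz--Thorin theorem, $\|T\|_{q\to q}\to0$. Interpolation between $L^2$ and $L^2(w^2)$, using (B) with $2b$, shows that the weighted norms also tend to $0$. Now sum the binomial series.

For (ii), take $n\ge2b+2$. The part of the kernel on $|x-y|>d^C$ gives an operator which is uniformly bounded on $L^2$ and on $L^2(w)$, by Schur's test. The remaining part is therefore bounded on $L^2$, and it enlarges supports by at most $d^C$. If $c$ is large, $w$ changes by a factor of at most $e$ over distances up to $2d^C$. The remaining part is then tridiagonal with respect to the partition into the sets $\{e^i\le w<e^{i+1}\}$, and so it is bounded on $L^2(w)$.
\end{proof}

We call a symbol $m$ \emph{tame} if, for some $C$, it is supported in $B(d^C)$ and
\[\|\partial_i^nm\|_\infty\le(d(n+1))^{C(n+1)}\qquad(n\ge0,\ 1\le i\le d).\]
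Integrate by parts $(n+1)d$ times in a direction $i$ with $|x_i|\ge|x|/\sqrt d$. This bounds the kernel of $m(D)$ by $d^{C(n)d}|x|^{-(n+1)d}$, so it satisfies the kernel condition in Lemma \ref{lem adm}(ii). The heat kernels of $H_j$, for fixed $j$, satisfy it as well. Thus these $H_j$ are admissible.

Fix a nonincreasing function $\eta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $|\eta^{(n)}|\le C^{n+1}n!^2$. For $t\ge0$ define
\[\mu_0(t)=c_0\int_t^\infty\exp(-u^{1/\tau}-u^{-1/\tau})\frac{du}u,\qquad
\mu(t)=\eta(Lt)+\big(\eta(2t/L)-\eta(Lt)\big)\mu_0(t),\]
where $c_0$ is chosen so that $\mu_0(0)=1$. Then $\mu_0(t)+\mu_0(1/t)=1$ and $0\le\mu\le1$. Moreover
\begin{equation}\label{eq mu}
\begin{aligned}
&\mu=1\text{ on }[0,1/L],&&\quad1-\mu\lesssim e^{-M}\text{ on }[0,1/M],\\
&\mu=0\text{ on }[L,\infty),&&\quad\mu\lesssim e^{-M}\text{ on }[M/2,\infty).
\end{aligned}
\end{equation}

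\begin{lem}\label{lem cutoff}
If $d^{-C}\le\rho\le d^C$, then $\mu(|\xi|/\rho)$ is tame and $\mu(|D|/\rho)$ is admissible.
\end{lem}
\begin{proof}
We may take $\rho=1$. Rotating the path of integration, we see that $\mu_0$ is holomorphic and bounded in every sector $|\arg t|\le\omega<\pi\tau/2$. In such a sector $|\mu_0(t)|\lesssim\exp(-c|t|^{1/\tau})$ for $|t|\ge1$. By \eqref{eq CD}, applied to $\mu_0(\sqrt\lambda)$, the operator $\mu_0(|D|)$ has property (A).

Put $\sigma(\xi)=\max\{|\xi|,1/|\xi|\}$. Cauchy's estimates in the variable $\xi_i$, on a disc of radius $c|\xi|$, give
\[|\partial_i^n\mu_0(|\xi|)|\le n!\,(C\sigma)^ne^{-c\sigma^{1/\tau}}\le(Cn)^{2n}e^{-c'\sigma^{1/\tau}}\qquad(n\ge1).\]
The $n$-th derivatives of $\eta(L|\xi|)$ and $\eta(2|\xi|/L)$ in one coordinate are at most $(CL)^{n+1}n!^2$. Here $C$ is independent of $d$, because these are functions of the two variables $\xi_i$ and $(|\xi|^2-\xi_i^2)^{1/2}$. Hence $\mu(|\xi|)$ is tame, and (B) follows.

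The difference
\[e(\xi)=(\mu-\mu_0)(|\xi|)=\eta(L|\xi|)(1-\mu_0(|\xi|))-(1-\eta(2|\xi|/L))\mu_0(|\xi|)\]
is supported where $\sigma\ge L/2$. The same estimates give $\|\partial_i^ne\|_1\le d^{Cd}\exp(-cL^{1/\tau})$ for $0\le n\le2d$. So the kernel of $e(D)$ is at most $d^{Cd}\exp(-cL^{1/\tau})\min\{1,\|x\|_\infty^{-2d}\}$. By \eqref{eq param} its $L^1$ norm tends to $0$. This proves (A).
\end{proof}

\section{Sampling and Smoothing Isometries}\label{sec iso}
We first pass from band-limited functions to step functions.

\begin{prop}\label{prop sampling}
There is an isometry $S:\PW(\rho_0)\to\D_1$, commuting with translations by $\ZZ^d$, such that $S\,\mu(|D|/\rho_{-\ell})$ is admissible.
\end{prop}
\begin{proof}
Let $\nu=M^d$, and choose $y_1,\dots,y_\nu$ independently and uniformly in $Q=[0,1)^d$. Enumerate the $\nu$ cubes of side $1/M$ in $Q$. On the $i$-th cube in $k+Q$ we let $Sg$ take the value $\sqrt{w_i}\,g(k+y_i)$, with weights $w_i\in[1/2,3/2]$ to be chosen. Note that $\nu$ eventually exceeds $C^d$ for each fixed $C$.

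\emph{The weights.} The set $\mathcal Z=\{k\in\ZZ^d:\pi|k|\le\sqrt d\}$ has at most $C^d$ elements. Let $\Gamma$ be the matrix with entries $\nu^{-1}\sum_ie^{2\pi i(k-k')\cdot y_i}$, where $k,k'\in\mathcal Z$. Its off-diagonal entries have mean square $1/\nu$. So, with probability tending to $1$, we have $\|\Gamma-1\|_{\ell^1\to\ell^1}\le1/3$. Then $\gamma=\Gamma^{-1}e_0$ satisfies $\|\gamma-e_0\|_1\le1/2$, where $e_0$ is the unit vector at $k=0$. We put
\[w_i=\operatorname{Re}\sum_{k\in\mathcal Z}\gamma_ke^{-2\pi ik\cdot y_i}.\]
The rule $\nu^{-1}\sum_iw_iF(y_i)$ then integrates exactly every real trigonometric polynomial $F$ with frequencies in $\mathcal Z$. For $g\in\PW(\rho_0)$, the function $F(y)=\sum_k|g(k+y)|^2$ is such a polynomial, with mean $\|g\|_2^2$. Hence $S$ is an isometry.

\emph{Reduction to polynomials.} Each $g\in\PW(\rho_0)$ is entire and satisfies the Plancherel--P\'olya inequality $\|g(\cdot+iv)\|_q\le e^{\sqrt d|v|}\|g\|_q$ for $q\ge1$. Let
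\[g^\#(k)=\sup\{|g(z)|:z\in\mathbb C^d,\ |z-k|\le2\sqrt d\}.\]
A ball of radius $\sqrt d$ in $\mathbb C^d$ has volume at least $1$, so subharmonicity gives
\[g^\#(k)^q\le\int_{|v|\le3\sqrt d}\int_{|u-k|\le3\sqrt d}|g(u+iv)|^q\,du\,dv.\]
Summing over $k\in\ZZ^d$, we find $\|g^\#\|_{\ell^q}\le C_0^d\|g\|_q$ with an absolute constant $C_0$. Let $n=C_1d$ be an integer with $2^{-n}C_0^d\le1$. By Cauchy's estimates, the Taylor polynomial of $g$ at $k$ of degree $n$ differs from $g$ on $k+Q$ by at most $2^{-n}g^\#(k)$. These errors have $\ell^q$ norm at most $\|g\|_q$.

\emph{Sampling of polynomials.} Let $\mathcal P$ be the space of polynomials of degree at most $n$ on $Q$, and let $\mathcal N=2^d6^n$. Then $\dim\mathcal P\le2^{n+d}\le\mathcal N$. Expansion in products of Legendre polynomials gives $\|P\|_\infty^2\le\mathcal N\|P\|_2^2$, and hence $\|P\|_\infty\le\mathcal N\|P\|_1$, for $P\in\mathcal P$. The unit sphere of $(\mathcal P,\|\cdot\|_\infty)$ has a $1/\mathcal N$-net with at most $(3\mathcal N)^{2\mathcal N}$ elements.

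Fix $P$ in the net. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Ma}, the empirical distribution function of $|P(y_1)|,\dots,|P(y_\nu)|$ is uniformly within $\nu^{-1/4}$ of the distribution function of $|P|$, except with probability $2e^{-2\sqrt\nu}$. We fix points for which this holds for the whole net and for which the weights exist. For $P$ in the net and all $q\ge1$ we then have $\nu^{-1}\sum_i|P(y_i)|^q\le\|P\|_q^q+\nu^{-1/4}$. Consequently, whenever $P\in\mathcal P$ and $\|P\|_\infty=1$,
\[\Big(\nu^{-1}\sum_i|P(y_i)|^q\Big)^{1/q}\le\|P\|_q+2/\mathcal N+\nu^{-1/(4q)}.\]
For fixed $q$ and large $d$ the right side is at most $4\|P\|_q$.

Combining this with the previous step, we get $\|Sg\|_q\le9\sqrt{3/2}\,\|g\|_q$ for such $q$ and $d$. Lemma \ref{lem cutoff} now gives (A). The kernel of $S\mu(|D|/\rho_{-\ell})$ is obtained from that of $\mu(|D|/\rho_{-\ell})$ by moving $x$ a distance at most $\sqrt d$ and multiplying by a bounded factor. So (B) follows from Lemma \ref{lem adm}(ii).
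\end{proof}

Next we pass from step functions back to smooth functions. The frequency may increase only by a fixed power of $M$, which is why we replace cubes by rounder cells. Let $N$ be a fixed power of $M$ with $N\ge d$.

\begin{lem}\label{lem lattice}
There is a lattice $\Lambda\supset N\ZZ^d$ of covolume $1$ whose Voronoi cell $\Omega$ has surface area at most $20\sqrt d$.
\end{lem}
\begin{proof}
Let $r=\sqrt d/10$, and start with $\Lambda=N\ZZ^d$. Suppose that $\Lambda$ has minimal distance at least $r$ and covolume larger than $1$. If all points of $\frac12\Lambda$ were within $r$ of $\Lambda$, then by iteration all points of $\RR^d$ would be within $r+r/2+\dots=2r$ of $\Lambda$. This is impossible, because $|B(2r)|<1$. So some $v\in\frac12\Lambda$ has $\dist(v,\Lambda)\ge r$. The lattice $\Lambda\cup(v+\Lambda)$ still has minimal distance at least $r$, and it has half the covolume.

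Since $N^d$ is a power of $2$, this process reaches covolume $1$. The cell $\Omega$ is convex and contains $B(r/2)$, so $1=|\Omega|\ge r|\partial\Omega|/(2d)$.
\end{proof}

\begin{prop}\label{prop smoothing}
There is an admissible partial isometry $R$ with initial space $\D_0$, commuting with translations by $N\ZZ^d$, such that every $f$ in its range satisfies
\begin{equation}\label{eq Z}
\operatorname{supp}\widehat f\subset\{\rho_1\le\xi_1\le6\rho_1,\ |\xi|\le\rho_{\ell+3}\},\qquad\|\Pi^\perp_{\rho_3}f\|_2\lesssim e^{-M}\|f\|_2.
\end{equation}
\end{prop}
\begin{proof}
Match the $N^d$ points of $\ZZ^d$ in $[0,N)^d$ with those of $\Lambda$, and extend periodically to a bijection $\lambda:\ZZ^d\to\Lambda$. Put
\[Af=\sum_{k\in\ZZ^d}\Big(\int_{k+[0,1)^d}f\Big)1_{\lambda(k)+\Omega}.\]
This is a contraction on each $L^q$. It is admissible by Lemma \ref{lem adm}(ii), since $\Omega\subset[-N/2,N/2]^d$. The operator $E=A^*A$ is the orthogonal projection onto $\D_0$.

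We have $\|1_\Omega-1_\Omega(\cdot-y)\|_1\le\int_{\partial\Omega}|y\cdot\mathbf n|$, where $\mathbf n$ is the unit normal. Averaging over a Gaussian vector $y$ gives
\[\|(1-e^{t\Delta})A\|_{1\to1}\le\|(1-e^{t\Delta})1_\Omega\|_1\le20\sqrt{2td}.\]
On $L^\infty$ the norm is at most $2$. For $t=\rho_1^{-2}$ it follows that $\|(1-e^{t\Delta})A\|_{2\to2}\lesssim M^{-1/2}$.

Let $\beta(\xi)=\eta(|\xi_1|/\rho_1)\mu(|\xi|/\rho_2)$. This symbol is tame, and its first factor is the Fourier transform of a measure of bounded mass. So $\beta(D)$ is admissible. By \eqref{eq mu},
\[0\le1-\beta(\xi)\lesssim(1-e^{-t|\xi|^2})+e^{-M}.\]
Thus $F=\beta(D)A$ satisfies $\|F-A\|_{2\to2}\to0$, and also $F=FE$. Choose $\kappa\in2\pi\ZZ\cap[3\rho_1,4\rho_1]$ and set
\[R=e^{i\kappa x_1}F\,(1+F^*F-E)^{-1/2}.\]
Then $R^*R=E$, and $R$ is admissible by Lemma \ref{lem adm}(i). Each $f$ in its range has the form $e^{i\kappa x_1}\beta(D)h$ with $\|h\|_2\le2\|f\|_2$. So \eqref{eq Z} follows from \eqref{eq mu}.
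\end{proof}

\section{Definition of the Wavelets}\label{sec def}
For an operator $T$ in this section we write $T_j=\delta^jT\delta^{-j}$. Let $Z_j=R_j\D_j$. By \eqref{eq Z} these spaces are mutually orthogonal, and $Z_{-1}$ and $Z_0$ are orthogonal to $\PW(\rho_{-2})$.

Let $m(\xi)=\mu(|\xi|/\rho_{-\ell-2})$, which is supported in $B(\rho_{-2})$. Let $\varsigma(x)=(-1)^{\lfloor x_1\rfloor}$. Since $M$ is even, $\varsigma\D_{-1}\subset\D_0\ominus\D_{-1}$. We can therefore define an isometry
\[J:\mathcal H=Z_{-1}\oplus\PW(\rho_{-2})\to Z_0,\qquad J(z+g)=RR_{-1}^*z+R\varsigma S_{-2}g.\]
Our basic rotation is
\[U=\exp\Big(\frac\pi2(G-G^*)\Big),\qquad G=RR_{-1}^*+R\varsigma S_{-2}\,m(D).\]
It is unitary, and it is admissible by Propositions \ref{prop sampling} and \ref{prop smoothing}.

Let $\Theta$ be the identity on $Z_{-1}$ and $m(D)$ on $\PW(\rho_{-2})$. For $h\in\mathcal H$, the operator $G-G^*$ sends $h$ to $J\Theta h$ and $Jh$ to $-\Theta h$. It vanishes on $(\mathcal H\oplus J\mathcal H)^\perp$. Hence
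\[Uh=\cos(\tfrac\pi2\Theta)h+J\sin(\tfrac\pi2\Theta)h\qquad(h\in\mathcal H).\]
Writing $C=\cos(\frac\pi2m(D))$, we obtain the following properties.
\begin{enumerate}[label=(\alph*)]
\item $UZ_{-1}=R\D_{-1}\subset Z_0$.
\item If $u\perp Z_{-1}\oplus Z_0$, then $Uu\in Cu+Z_0$.
\item The ranges of $U-1$ and $U^{-1}-1$ lie in $\PW(\rho_{-2})\oplus Z_{-1}\oplus Z_0$.
\end{enumerate}
Define
\[\U^{(n)}=U_0U_{-1}\cdots U_{-n},\qquad V^{(n)}=(\U^{(n)})^{-1}Z_0.\]

\begin{lem}\label{lem V}
Fix $n\ge3\ell+5$.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\PW(\rho_{-3\ell-5})\subset V^{(n)}\subset\PW(\rho_{\ell+3})$.
\item If $f\in V^{(n)}$, then $\|\Pi_{\rho_3}^\perp f\|_2\lesssim e^{-M}\|f\|_2$.
\item If $f\in\PW(\rho_{-\ell-6})$, then $\dist(f,V^{(n)})\lesssim e^{-M}\|f\|_2$.
\end{enumerate}
\end{lem}
\begin{proof}
By (c), each $f\in V^{(n)}$ is a sum of a bounded number of terms of norm at most $2\|f\|_2$. Each term lies in $\PW(\rho_0)$ or in some $Z_i$ with $i\le0$. With \eqref{eq Z}, this gives (ii) and the second inclusion in (i).

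Now let $-n\le j\le-1$ and $f\in\PW(\rho_j)$. Write
\[U_j\cdots U_{-n}f=z+u,\qquad z\in Z_j,\quad u\perp Z_j.\]
By (c) again, $u$ is a sum of a bounded number of terms of norm at most $2\|f\|_2$, each in $\PW(\rho_j)$ or in some $Z_i$ with $i\le j$. Thus
\begin{equation}\label{eq u}
\operatorname{supp}\widehat u\subset\{\xi_1\le6\rho_{j+1},\ |\xi|\le\rho_{j+\ell+3}\},\qquad\|\Pi^\perp_{\rho_{j+3}}u\|_2\lesssim e^{-M}\|f\|_2.
\end{equation}
In particular $u$, and its image under any Fourier multiplier, is orthogonal to $Z_k$ for all $k>j$. So for $k>j$ the function $C_{k-1}\cdots C_{j+1}u$ is orthogonal to $Z_{k-1}\oplus Z_k$; for $k=j+1$ we use here that $u\perp Z_j$. Induction on $k$, using (a) and (b), gives
\[U_k\cdots U_{-n}f\in C_k\cdots C_{j+1}u+Z_k\qquad(j<k\le0).\]
The $C_k$ are commuting contractions. Taking $k=0$, we conclude that
\[\dist(f,V^{(n)})\le\|Cu\|_2.\]
By \eqref{eq mu}, the symbol of $C$ vanishes on $B(\rho_{-2\ell-2})$ and is $O(e^{-M})$ on $B(\rho_{-\ell-3})$. In view of \eqref{eq u}, the choice $j=-3\ell-5$ gives the first inclusion in (i), and $j=-\ell-6$ gives (iii).
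\end{proof}

From now on $n=4\ell+8$. We put $V_j=\delta^jV^{(n)}$ and $\Phi=(\U^{(n)})^{-1}R$.

\begin{prop}\label{prop mra}
The operator $\Phi$ is admissible. It maps $\D_0$ isometrically onto $V_0$, and $\D_{-1}$ onto $V_{-1}$. In particular, $V_{-1}\subset V_0$.
\end{prop}
\begin{proof}
Admissibility holds because $n$ does not depend on $d$. Only the statement about $\D_{-1}$ needs proof. By (c), \eqref{eq Z} and Lemma \ref{lem V}(i), the ranges of $U_{-n}^{\pm1}-1$ lie in
\[\PW(\rho_{-n+\ell+3})=\PW(\rho_{-3\ell-5})\subset V^{(n-1)}.\]
So $U_{-n}$ and its inverse preserve $V^{(n-1)}$, and $V^{(n)}=U_{-n}^{-1}V^{(n-1)}=V^{(n-1)}$. Using (a), we get
\[V_{-1}=\delta^{-1}V^{(n-1)}=(U_{-1}\cdots U_{-n})^{-1}Z_{-1}=(\U^{(n)})^{-1}UZ_{-1}=\Phi\D_{-1}.\qedhere\]
\end{proof}

By Lemma \ref{lem V}(i), the spaces $V_j$ have dense union and trivial intersection. Hence $L^2$ is the orthogonal sum of the spaces $W_j=V_j\ominus V_{j-1}$. The same lemma shows that every $f\in W_0$ satisfies
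\begin{equation}\label{eq W}
\operatorname{supp}\widehat f\subset\{\rho_{-3\ell-6}\le|\xi|\le\rho_{\ell+3}\},\qquad
\|\Pi_{\rho_{-\ell-7}}f\|_2+\|\Pi_{\rho_3}^\perp f\|_2\lesssim e^{-M}\|f\|_2.
\end{equation}

Let $\{h_i\}$ be the orthonormal Haar basis of $\D_0\ominus\D_{-1}$, obtained by halving each cube of side $M$, one coordinate at a time, down to unit cubes. We use the same pattern in all cubes. Our basis is
\[\W_d=\{\delta^j\Phi h_i\}_{j,i}.\]
It is an orthonormal basis by Proposition \ref{prop mra}. The operator $\Phi$ commutes with translations by $N'\ZZ^d$, where $N'=M^{n+1}N$. So the $\Phi h_i$ are the $N'\ZZ^d$-translates of finitely many functions. Since $N'$ is a power of $M$, we may dilate these generators by $N'$, and we see that $\W_d$ is an orthonormal wavelet basis.

The generators are Schwartz functions. To see this, fix $d$. On $\D_0$, the operator $F^*F$ from Proposition \ref{prop smoothing} is an invertible periodic matrix with rapidly decreasing entries. Its symbol is smooth and positive definite, so its inverse square root also has rapidly decreasing entries. It follows that $R$, $G$, their adjoints, and hence $\Phi$, are bounded on $L^2(\langle x\rangle^k)$ for every $k$. Thus $\Phi h_i$ decreases rapidly in the $L^2$ sense, and it is band-limited.

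\section{Upper Bounds for the Unconditional Constants}\label{sec upper}
We first show how to add operators that live at different scales.

\begin{prop}\label{prop scales}
Fix an integer $a\ge1$, and let $\Pi$ be the orthogonal projection onto the frequencies $M^{-a}\le|\xi|\le M^a$. Let $T^j=\Pi T^j\Pi$, $j\in\ZZ$, be admissible, with constants in {\upshape(A)} and {\upshape(B)} that are uniform in $j$. If $q>2$ and $\theta_q<\tau$, then for large $d$ all finite sums $\sum_j\delta^jT^j\delta^{-j}$ are bounded on $L^q$, uniformly in $d$.
\end{prop}
\begin{proof}
The admissible multiplier $\phi=\mu(|D|/M^{a+\ell})-\mu(M^{a+\ell}|D|)$ satisfies $\phi\Pi=\Pi$. Its symbol is supported in $M^{-a-2\ell}\le|\xi|\le M^{a+2\ell}$. Take $k=a+2\ell+1$ in the definition of $B_j$. Then $\|(1-B_0H_k)\phi\|_{2\to2}\to0$. By Lemma \ref{lem adm}(i),
\[\Gamma=(1-(1-B_0H_k)\phi)^{-1}\]
is admissible, and $B_0H_k\Gamma\Pi=\Pi$. Therefore
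\[\delta^jT^j\delta^{-j}=B_jH_{j+k}\widetilde T^jB_j,\qquad\widetilde T^j=\delta^j\,\Gamma T^j\Gamma H_k\,\delta^{-j}.\]
Put $g_j=B_jf$ and $u_j=\widetilde T^jg_j$. By \eqref{eq LP} and duality it suffices to prove
\begin{equation}\label{eq goal}
\sum_j\int|H_{j+k}u_j|^2w\lesssim\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_q^2
\end{equation}
for all $w\ge0$ with $\|w\|_r=1$, where $r=(q/2)'$.

Let $w_j=\sup_{t\ge M^{-2j}}e^{t\Delta}w$. These weights increase with $j$ to a function $w^*$, and $\|w^*\|_r\lesssim1$ by \eqref{eq max}. For $t'>t$, comparison of the heat kernels gives the Harnack inequality
\[e^{t\Delta}w(x)\le(t'/t)^{d/2}\exp\Big(\frac{|x-y|^2}{4(t'-t)}\Big)e^{t'\Delta}w(y).\]
Choosing $t'=t(1+M^j|x-y|)^2$ for $t\ge M^{-2j}$, we find
\[w_j(x)\le(1+M^j|x-y|)^{d+1}w_j(y).\]
By (B) with $b=2$ and \eqref{eq param}, there is thus an integer $l\ge0$, independent of $d$, such that $\widetilde T^j$ is uniformly bounded on $L^2(w_{j-l})$. By (A) it is also uniformly bounded on $L^q$.

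Since $|H_{j+k}u_j|^2\le H_{j+k}|u_j|^2$, the left side of \eqref{eq goal} is at most
\[\sum_j\int|u_j|^2w_{j-l}+\sum_j\int|u_j|^2(w_{j+k}-w_{j-l}).\]
The first sum is $\lesssim\int\sum_j|g_j|^2w^*$. By H\"older's inequality, the second is
\[\lesssim\Big(\sum_j\|g_j\|_q^q\Big)^{2/q}\Big(\sum_j\|w_{j+k}-w_{j-l}\|_r^r\Big)^{1/r}.\]
Now $\sum_j(w_{j+k}-w_{j-l})\le(k+l)w^*$, so the last factor is bounded. Since $q>2$, both sums are controlled by the right side of \eqref{eq goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm upper}]
Let $T_a$ be a multiplier for $\W_d$ with $\|a\|_\infty\le1$.

\emph{Lebesgue spaces.} We have $T_a=\sum_j\delta^j\Phi X^j\Phi^*\delta^{-j}$, where each $X^j$ is a multiplier for the Haar functions $h_i$. The $X^j$ are martingale transforms, and they enlarge supports by at most $M\sqrt d$. By Burkholder's inequality and Lemma \ref{lem adm}(ii) they are uniformly admissible. In view of \eqref{eq W}, Proposition \ref{prop scales} applies to $T^j=\Phi X^j\Phi^*$. Using Fatou's lemma, and duality for $q<2$, we obtain for large $d$
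\begin{equation}\label{eq Lq}
\|T_a\|_{q\to q}\le C(q)\qquad(\theta_q<\tau).
\end{equation}
The threshold for $d$ may depend on $q$. In each of the finitely many remaining dimensions the constant is finite by the classical theory \cite{Me}, since the generators are Schwartz functions with spectrum in an annulus. In dimensions too small for our construction we let $\W_d$ be the Lemari\'e--Meyer basis.

\emph{Hilbertian Sobolev spaces.} Let $s\ge0$. Since $e^{-M}$ is smaller than any fixed power of $1/M$, \eqref{eq W} gives
\[\|f\|_{L^s_2}\lesssim\langle\rho_{j+3}\rangle^s\|f\|_2,\qquad\|f\|_{L^{-s}_2}\lesssim\langle\rho_{j-\ell-7}\rangle^{-s}\|f\|_2\qquad(f\in W_j).\]
The annuli containing the spectra of the $W_j$ have bounded overlap, so these estimates can be summed in $\ell^2$. Let $P_j$ be the orthogonal projection onto $W_j$. Using the first estimate, and the dual form of the second, we get
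\begin{align*}
\|T_af\|_{L^s_2}^2&\lesssim\sum_j\langle\rho_{j+3}\rangle^{2s}\|P_jf\|_2^2\\
&\le M^{2(\ell+10)s}\sum_j\langle\rho_{j-\ell-7}\rangle^{2s}\|P_jf\|_2^2\lesssim M^{2(\ell+10)s}\|f\|_{L^s_2}^2.
\end{align*}
By duality and \eqref{eq param},
\begin{equation}\label{eq Hs}
\|T_a\|_{L^s_2\to L^s_2}\le C(s)\,d^{|s|(\tau+\eps)}\qquad(s\in\RR).
\end{equation}

\emph{The general case.} Let $p\ne2$ and $\theta_p<\tau$. Choose $q$ with $\theta_q<\tau$ and $0<\alpha<1$ such that $1/p=(1-\alpha)/q+\alpha/2$. We apply Stein's interpolation theorem to the family
\[e^{z^2}\langle D\rangle^{zs/\alpha}\,T_a\,\langle D\rangle^{-zs/\alpha},\qquad0\le\operatorname{Re}z\le1.\]
On $\operatorname{Re}z=0$ it is bounded on $L^q$, uniformly in $d$, by \eqref{eq Lq} and the bound for imaginary powers in Section \ref{sec back}. On $\operatorname{Re}z=1$ its norm on $L^2$ is $\lesssim d^{|s|(\tau+\eps)/\alpha}$, by \eqref{eq Hs}. At $z=\alpha$ we obtain
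\[\|T_a\|_{L^s_p\to L^s_p}\lesssim d^{|s|(\tau+\eps)},\]
as required.
\end{proof}

\end{document}
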